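\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rng}{\mathrm{rng}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\CA}{\mathtt{CA}}
\newcommand{\GC}{\mathtt{GC}}
\newcommand{\AC}{\mathtt{AC}}

\title{Relative Categoricity and Determinacy of Truth-Value\\ for Abstraction Principles of Every Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Walsh and Ebels-Duggan used global choice to characterize the abstraction principles on concepts that are naturally relatively categorical. They asked whether mere agreement on truth-values is a weaker requirement, and what happens for principles on relations. We extend their characterization to every arity and remove all use of choice. Under the usual laws of cardinal arithmetic, we then show that agreement on one sentence, which depends only on the arity, already implies relative categoricity. It implies natural relative categoricity if the arity is one or the universe is infinite, and a parity criterion identifies the remaining exceptions exactly. We also strengthen the companion theorem for surjective operators. Counterexamples show that neither the restrictions on arity nor the cardinal arithmetic can be dropped.
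\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns how far two agents who accept the same abstraction principle must agree about the objects it introduces. An \emph{abstraction principle of arity $n$} has the form
\begin{equation}
A[E]:\qquad \forall R,S\;\bigl(\partial R=\partial S\leftrightarrow E(R,S)\bigr).
\end{equation}
Here $R,S$ range over $n$-ary relations, $\partial$ sends such relations to objects, and $E$ is a formula of pure second-order logic. The leading example is Hume's Principle, where $n=1$ and $E$ is equinumerosity. The objects in the range of $\partial$ are its \emph{abstracts}. Restricting all quantifiers to the abstracts and the relations on them gives the \emph{induced structure} of $\partial$.

Suppose that two agents use operators $\partial_1,\partial_2$ on a common universe, each obeying $A[E]$. There are three successively weaker things one might hope for. The principle is \emph{naturally relatively categorical} if the \emph{natural bijection} $\partial_1R\mapsto\partial_2R$ must be an isomorphism of the induced structures. It is \emph{relatively categorical} if there must be some isomorphism. It is \emph{relatively elementarily equivalent} if the induced structures must satisfy the same second-order sentences. The last notion is the direct expression of determinacy of truth-value.

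The main theorem of Walsh and Ebels-Duggan \cite[Theorem 1.1]{WED15} treats the first notion for $n=1$, in a logic with strong choice principles. It equates that notion with two others. One is \emph{injection invariance on abstracts}: a concept of abstracts is $E$-equivalent to its image under any injection of the universe into itself. The other is \emph{cardinality coarsening on abstracts}: a concept of abstracts is $E$-equivalent to every concept equinumerous with it. They ask whether relative elementary equivalence implies these conditions \cite[Question 5.2]{WED15}, and they leave higher arities open \cite[\S9]{WED15}.

The closest later work is that of Ebels-Duggan \cite{ED19}. By refining a classification theorem of Fine \cite{Fin02}, he showed that for $n=1$ the word ``naturally'' can be deleted, assuming several cardinal consequences of choice. We compare our results with the theorem as announced in \cite[\S1]{ED19}, and claim no priority for further unary consequences that may be contained in its proof or discussion.

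Our theorems hold in each Henkin model separately (see Definition~\ref{def:local}), and the deductive versions follow by completeness. Call $A[E]$ \emph{isomorphism coarsening on abstracts} if each relation on the abstracts is $E$-equivalent to its image under any injection of its field into the universe. For $n=1$ this is cardinality coarsening on abstracts.

\begin{thm}\label{thm:A}
Let $n\geq1$. In any model of $A[E]$, with no form of choice assumed, the following are equivalent:
\begin{enumerate}
\item $A[E]$ is naturally relatively categorical.
\item $A[E]$ is injection invariant on abstracts.
\item $A[E]$ is isomorphism coarsening on abstracts.
\end{enumerate}
\end{thm}

Our main result characterizes the two weaker notions. Let $\CA$, for cardinal arithmetic, be the statement that every infinite concept $X$ is equinumerous with $X\times X$, and with one of $Y,Z$ whenever $X=Y\cup Z$. This holds in the background logics of both \cite{WED15} and \cite{ED19}. Every permutation $\pi$ of the universe induces a permutation $\partial R\mapsto\partial(\pi R)$ of the abstracts. Call an abstract \emph{pure} if it is the abstract of a relation on the abstracts, and \emph{impure} otherwise.

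\begin{thm}\label{thm:B}
For each $n\geq1$ there is a sentence $\Theta_n$, independent of $E$, such that the following are equivalent in any model of $A[E]+\CA$:
\begin{enumerate}
\item $A[E]$ is relatively categorical.
\item $A[E]$ is relatively elementarily equivalent.
\item Any two induced structures agree on $\Theta_n$.
\end{enumerate}
If $n=1$ or the universe is infinite, these are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item $A[E]$ satisfies the conditions of Theorem~\ref{thm:A}.
\end{enumerate}
If the universe is finite, then for every $n$ conditions 1--3 are equivalent to:
\begin{enumerate}\setcounter{enumi}{4}
\item Every transposition of the universe induces an even permutation of the abstracts, or there are at least two impure abstracts.
\end{enumerate}
\end{thm}

The case $n=1$ answers \cite[Question 5.2]{WED15} affirmatively and contains Ebels-Duggan's theorem. In every arity we get a dichotomy over $\CA$: either the agents can prove that their induced structures are isomorphic, or they can consistently disagree about $\Theta_n$.

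The second theorem of Walsh and Ebels-Duggan \cite[Theorem 1.2]{WED15} considers only surjective operators. It gives the equivalence of conditions 2 and 3 below, to which we add condition 1. Here $\GC$ and $\AC$ are their two choice principles.

\begin{thm}\label{thm:C}
Let $n=1$. In any model of $A[E]+\GC+\AC$ in which $\partial$ is surjective, the following are equivalent:
\begin{enumerate}
\item Any two surjective operators induce elementarily equivalent structures.
\item The natural bijection between any two surjective operators is an isomorphism.
\item $E(X,\pi X)$ holds for every concept $X$ and every permutation $\pi$ of the universe.
\end{enumerate}
\end{thm}

One might now expect the three notions to coincide without any restriction. They do not.

\begin{thm}\label{thm:D}\leavevmode
\begin{enumerate}
\item[(a)] For each $n\geq2$, some principle of arity $n$ is relatively categorical in all its models, but is not naturally relatively categorical in a model with five objects.
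\item[(b)] Some principle of arity $1$ is relatively categorical in all its models, but is not naturally relatively categorical in a certain infinite model of $\neg\CA$.
\item[(c)] For each $n\geq2$, there is a principle of arity $n$ for which any two surjective operators in any model induce isomorphic structures, although in some infinite model of $\GC+\AC$ the natural bijection between two such operators is not an isomorphism.
\end{enumerate}
\end{thm}

We fix the logic in \S\ref{sec:logic} and prove Theorem~\ref{thm:A} in \S\ref{sec:natural}. Theorem~\ref{thm:B} is proved in \S\ref{sec:main}, by studying how the permutations of the universe act on the abstracts. Theorem~\ref{thm:C} is proved in \S\ref{sec:surj} and Theorem~\ref{thm:D} in \S\ref{sec:examples}. In \S\ref{sec:hodes} we apply the same method to supervaluational bivalence.

\section{The Background Logic}\label{sec:logic}

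As in \cite{WED15}, the language $L_0$ has variables for objects and for relations of each finite arity, together with identity and predication. Unary relations are \emph{concepts}, and $V$ is the concept of all objects. Models are Henkin models satisfying full comprehension in their own signature. Throughout, $E$ is an $L_0$-formula whose only free variables are two $n$-ary relation variables.

Unless we are constructing a particular model, we argue inside a given one. Thus functions are relations of the model, and cardinality notions have their internal meanings. We write $X\approx Y$ for equinumerosity and $fR$ for the coordinatewise image of $R$ under $f$. A relation is \emph{on} $X$ if its field is contained in $X$. We write $T[x]$ for the section $\{\bar y:T(x,\bar y)\}$.

Comprehension provides the ancestral of any relation, and so it yields the Schr\"oder--Bernstein theorem without choice \cite[Theorem 5.2]{Sha91}. The usual proof gives the following form: if $p:X\to Y$ and $q:Y\to X$ are injections, there is a bijection $j:X\to Y$ such that each $x$ satisfies $j(x)=p(x)$ or $q(j(x))=x$.

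A concept is \emph{finite} if it has a well-order whose converse is also a well-order, and \emph{infinite} otherwise. A finite concept may be infinite from outside the model. Our arguments about finite concepts therefore use only induction, which is available for all formulas, and the counting of sets of tuples of fixed length. For instance, the sign of a permutation is the parity of its set of inversions. Induction on the number of moved points shows that a definable group of permutations of a finite concept contains all even permutations if it contains all $3$-cycles, and all permutations if it contains all transpositions.

The principle $\GC$ says that $V$ has a well-order, and $\AC$ is the schema
\[
\forall\bar x\,\exists R\,\varphi(R,\bar x)\rightarrow\exists T\,\forall\bar x\,\varphi(T[\bar x],\bar x).
\]
Neither is assumed unless mentioned. By \cite[\S2]{WED15}, $\GC$ implies $\CA$. So do the assumptions of \cite[\S3]{ED19}. Indeed, if there are infinite concepts, the well-foundedness of cardinalities assumed there gives one that injects into all the others. It injects into itself minus a point, so all infinite concepts are Dedekind-infinite, and the sum and product laws assumed there give $\CA$.

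Every permutation $\pi$ of $V$ in the model induces an automorphism of the $L_0$-reduct. Hence
\begin{equation}\label{eq:inv}
E(R,S)\leftrightarrow E(\pi R,\pi S).
\end{equation}
In a model of $A[E]$, write $D=\rng(\partial)$. By (\ref{eq:inv}), the equation
\[
\pi\cdot\partial R=\partial(\pi R)
\]
defines an action of the permutations of $V$ on $D$. The permutation $a\mapsto\pi\cdot a$ of $D$ exists by comprehension, and we denote it by $\rho(\pi)$. Say that $\pi$ \emph{acts trivially} if $\rho(\pi)$ is the identity, that is, if $E(R,\pi R)$ for all $R$. These permutations form a definable normal subgroup. Note that every $\rho(\pi)$ fixes $\partial\emptyset$.

\section{The Natural Bijection without Choice}\label{sec:natural}

Let $\M$ be a model of $A[E]$. An \emph{operator} of $\M$ is a map $j\partial=j\circ\partial$, where $j:D\to V$ is an injection in $\M$. Each operator obeys $A[E]$. Since it is definable, naming it preserves comprehension and any of our choice principles that hold in $\M$. Conversely, suppose a model satisfies comprehension in a language with two symbols $\partial_1,\partial_2$ obeying $A[E]$. Then the natural bijection $\Gamma$ belongs to the model, and $\partial_2=\Gamma\partial_1$. So the models of the two-agent theory $A^2[E]$ of \cite{WED15} are exactly those obtained by naming two operators. We write $\M_{\partial'}$ for the induced structure of an operator $\partial'$.

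\begin{defn}\label{def:local}
We say that, \emph{in} $\M$, the principle $A[E]$ is:
\begin{itemize}
\item \emph{naturally relatively categorical} if for all operators $\partial_1,\partial_2$ the natural bijection is an isomorphism $\M_{\partial_1}\to\M_{\partial_2}$;
\item \emph{relatively categorical} if for all operators $\partial_1,\partial_2$ some bijection in $\M$ is such an isomorphism;
\item \emph{relatively elementarily equivalent} if all the structures $\M_{\partial'}$ satisfy the same sentences;
\item \emph{injection invariant on abstracts} if $E(R,\iota R)$ whenever $R$ is on the range of some operator and $\iota:V\to V$ is an injection;
\item \emph{isomorphism coarsening on abstracts} if $E(R,fR)$ whenever $R$ is on $D$ and $f$ is an injection from the field of $R$ into $V$.
\end{itemize}
\end{defn}

The notions of \cite{WED15} result from requiring the corresponding condition in all models of $A[E]+\GC+\AC$. One could also allow isomorphisms from outside $\M$ in the second clause. That gives a condition between the second and the third, so by Theorem~\ref{thm:B} it makes no difference under $\CA$.

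A bijection $h:\rng(\partial_1)\to\rng(\partial_2)$ in $\M$ is an isomorphism just when
\begin{equation}\label{eq:iso}
h(\partial_1R)=\partial_2(hR)\quad\text{for all $R$ on }\rng(\partial_1).
\end{equation}
As observed in \cite[\S3]{WED15}, for the natural bijection $\Gamma$ this reduces to
\begin{equation}\label{eq:nat}
E(R,\Gamma R)\quad\text{for all $R$ on }\rng(\partial_1).
\end{equation}

The proof in \cite{WED15} extends partial injections by comparing the cardinalities of complements. We instead write a partial injection as a quotient of two total ones.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume 3, and let $\partial_i=j_i\partial$ for $i=1,2$. A relation $R$ on $\rng(\partial_1)$ equals $j_1S$ for some $S$ on $D$, and then $\Gamma R=j_2S$. Both are equivalent to $S$, so (\ref{eq:nat}) holds. Thus 3 implies 1. To see that 1 implies 2, apply (\ref{eq:nat}) to the operators $\partial'$ and $\iota\partial'$.

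Now assume 2. Let $R$ have field $X\subseteq D$, and let $f:X\to Y$ be a bijection. Consider the connected components of the graph on $V$ that joins each $x\in X$ to $f(x)$. Call the points outside $Y$ \emph{sources} and the points outside $X$ \emph{sinks}. A source together with its $f$-descendants is closed under $f$ and $f^{-1}$, so it makes up a whole component. Hence a component has at most one source, and symmetrically at most one sink.

Let $K$ be the union of the components with no source, so that $K\subseteq Y$. Define
\[
\beta(z)=\begin{cases}f^{-1}(z)&z\in K,\\ z&z\notin K,\end{cases}
\qquad
\alpha(z)=\begin{cases}z&z\in K,\\ f(z)&z\in X\setminus K,\\ \text{the source of $z$'s component}&z\notin X\cup K.\end{cases}
\]
The map $\beta$ is injective, with $\beta K=K\cap X$. The map $\alpha$ is injective because its three clauses are injections into the disjoint concepts $K$, $Y\setminus K$ and $V\setminus Y$.

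Since $X\subseteq\beta V$, there is a relation $S$ with $\beta S=R$, and $S$ is on $X\cup K$. On $X\cup K$ we have $\alpha=f\circ\beta$, so $\alpha S=fR$. Moreover $\beta$ injects $D\cup K$ into $D$. By Schr\"oder--Bernstein $D\approx D\cup K$, so $D\cup K$ is the range of an operator. Condition 2 now gives $E(S,\beta S)$ and $E(S,\alpha S)$. Hence $E(R,fR)$.
\end{proof}

\section{The Characterization by a Single Sentence}\label{sec:main}

Let $\Psi_n$ be the sentence
\[
\forall a\,\exists R\;(\partial R=a)\ \wedge\ \exists R\ \exists\text{ injection }\iota:V\to V\ \bigl(\partial(\iota R)\neq\partial R\bigr).
\]
Given a linear order $<$ of a finite concept and $n$-ary relations $R,S$ on that concept, write $S\prec R$ if $S\neq R$ and the lexicographically first tuple on which they differ belongs to $R$. Let $\Phi_n$ say that there is a linear order $<$ of $V$ such that
\begin{equation}\label{eq:canon}
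\forall R\ \forall a<\partial R\ \exists S\prec R\ (\partial S=a).
\end{equation}
Our sentence is
\[
\Theta_n:\qquad (V\text{ is infinite}\wedge\Psi_n)\ \vee\ (V\text{ is finite}\wedge\Phi_n).
\]
When it is evaluated in an induced structure, $V$ denotes the abstracts. For the rest of this section, $\M$ is a model of $A[E]+\CA$.

\subsection{Infinite Universes}\label{sec:infinite}

Suppose that $V$ is infinite. Call $X$ \emph{large} if $X\approx V$, and \emph{small} otherwise. A \emph{moiety} is a large concept with large complement. By $\CA$ and Schr\"oder--Bernstein:
\begin{itemize}
\item a concept with a large subconcept is large;
\item a union of two small concepts is small;
\item every infinite $X$ splits into two \emph{halves}, each equinumerous with $X$.
\end{itemize}
Also, a bijection between two concepts with large complements extends to a permutation of $V$. The following is a standard generation argument for symmetric groups (cf.\ \cite{DNT86}).

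\begin{lem}\label{lem:gen}
If all permutations supported in some moiety act trivially, then all permutations act trivially.
\end{lem}
\begin{proof}
By conjugation the hypothesis holds for every moiety. Every large concept contains a moiety, so any permutation fixing a large concept pointwise acts trivially.

Let $\pi$ be any permutation and $B$ a moiety. One of $B\cap\pi^{-1}B$ and $B\setminus\pi^{-1}B$ is large. Split it into halves $X,X'$. The complement of $X\cup\pi X$ is large, since it contains $V\setminus B$ in the first case and $X'$ in the second. Split this complement into halves $Z,Z'$. Within $V\setminus Z$, the complements of $X$ and of $\pi X$ both contain $Z'$ and so are large. Hence some permutation $\sigma$ agrees with $\pi$ on $X$ and fixes $Z$ pointwise. Both $\sigma$ and $\sigma^{-1}\pi$ fix large concepts pointwise, so $\pi$ acts trivially.
\end{proof}

The next lemma is a second-order version of Gaughan's theorem that the symmetric group on an infinite cardinal $\kappa$ has no proper subgroup of index less than $\kappa$ \cite{Gau64}. We need a proof that quantifies over no families of permutations and uses only $\CA$. We adapt the counting argument used to show that large direct sums of nonabelian groups do not embed in small symmetric groups (cf.\ \cite{McK71}).

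\begin{lem}\label{lem:large}
If some permutation acts nontrivially, then $D$ is large.
\end{lem}
\begin{proof}
By $\CA$, $V$ is Dedekind-infinite. So the model has a copy $\mathbb Z$ of its integers, and we may identify $V$ with $V\times\mathbb Z\times V$. Put $B_i=\{i\}\times\mathbb Z\times V$ and fix an index $o$. By Lemma~\ref{lem:gen}, some permutation $c$ supported in $\{o\}\times\{0\}\times V$ acts nontrivially. Write $c(o,0,v)=(o,0,c_0(v))$. Define permutations $g,h$ supported in $B_o$ by
\[
h(o,z,v)=(o,z+1,v),\qquad
g(o,z,v)=\begin{cases}(o,z,c_0(v))&z\geq0,\\(o,z,v)&z<0.\end{cases}
\]
Then $g=c\,hgh^{-1}$, so $\rho(g)$ and $\rho(h)$ do not commute. Fix $a\in D$ with $gh\cdot a\neq hg\cdot a$.

Let $t_i$ be the permutation that interchanges $o$ and $i$ in the first coordinate. Put $g_i=t_igt_i$, $h_i=t_iht_i$ and $a_i=t_i\cdot a$. Then $g_i$ and $h_i$ are supported in $B_i$, and $g_ih_i\cdot a_i\neq h_ig_i\cdot a_i$. By comprehension there is a function
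\[
i\mapsto(a_i,\ g_i\cdot a_i,\ h_i\cdot a_i,\ h_ig_i\cdot a_i)
\]
from $V$ to $D^4$. Suppose that distinct $i,k$ have the same value. Since $g_i$ and $h_k$ have disjoint supports, they commute, and so
\[
g_ih_i\cdot a_i=g_ih_k\cdot a_k=h_kg_i\cdot a_i=h_kg_k\cdot a_k=h_ig_i\cdot a_i.
\]
This is a contradiction, so $V$ injects into $D^4$. In particular $D$ is infinite. By $\CA$ we have $D^4\approx D$, and so $D$ is large.
\end{proof}

We now compare a surjective operator with an operator onto a moiety, as was done for the Bicardinality Principle in \cite[\S5.3]{WED15}.

\begin{prop}\label{prop:infinite}
If $V$ is infinite and $A[E]$ is not isomorphism coarsening on abstracts in $\M$, then two induced structures disagree on $\Theta_n$.
\end{prop}
\begin{proof}
If $D$ were small, every injection from a subconcept of $D$ into $V$ would extend to a permutation, and this would act trivially by Lemma~\ref{lem:large}. That would give isomorphism coarsening. So $D$ is large, and there are operators $\partial_1$ with range $V$ and $\partial_2$ with range a moiety $B$. Both ranges are infinite, so it suffices to consider $\Psi_n$.

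By Theorem~\ref{thm:A}, there are a relation $R$ and an injection $\iota:V\to V$ with $\neg E(R,\iota R)$. Hence $\M_{\partial_1}\models\Psi_n$.

Suppose that $\M_{\partial_2}$ satisfies the first conjunct of $\Psi_n$. Then every $n$-ary relation is equivalent to one on $B$, so all permutations supported in $V\setminus B$ act trivially. By Lemma~\ref{lem:gen}, all permutations act trivially. Any injection $\iota:B\to B$ extends to a permutation of $V$, because $B$ and $\iota B$ have large complements. Thus $\partial_2(\iota R)=\partial_2R$ for all $R$ on $B$, and the second conjunct fails. Hence $\M_{\partial_2}\models\neg\Psi_n$.
\end{proof}

\subsection{Finite Universes}

Now suppose that $V$ is finite, of possibly nonstandard size $m$. Every injection from a concept into $V$ then extends to a permutation.

\begin{prop}\label{prop:canon}
Some induced structure satisfies $\Phi_n$, and any two that do are isomorphic by a bijection in $\M$.
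\end{prop}
\begin{proof}
Fix a linear order $<$ of $D$. Every nonempty definable collection of $n$-ary relations on $D$ has a $\prec$-least member. Indeed, induction along the tuples shows that for each initial segment of $D^n$, some member of the collection has least restriction to that segment.

Order the pure abstracts according to their $\prec$-least representatives on $D$, and place the impure abstracts after them in the order $<$. Call the resulting order $<'$, and let $j:(D,<')\to(D,<)$ be the order isomorphism. Then $\M_{j\partial}$ satisfies (\ref{eq:canon}).

Next let $<_1,<_2$ witness $\Phi_n$ for operators $\partial_1,\partial_2$. Their ranges are equinumerous, so there is an order isomorphism $h$ between them. For $R$ on $\rng(\partial_1)$, put $\delta R=h^{-1}(\partial_2(hR))$. Both $\delta$ and $\partial_1$ satisfy (\ref{eq:canon}) with respect to $<_1$. Since $h$ extends to a permutation, (\ref{eq:inv}) gives
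\[
\delta R=\delta S\leftrightarrow\partial_1R=\partial_1S.
\]
Suppose that $R$ is $\prec$-least with $\delta R\neq\partial_1R$. By symmetry we may assume $\delta R<_1\partial_1R$. By (\ref{eq:canon}) there is $S\prec R$ with $\partial_1S=\delta R$. By minimality $\delta S=\partial_1S=\delta R$. But then $\partial_1R=\partial_1S=\delta R$, a contradiction. So $\delta$ agrees with $\partial_1$, which is (\ref{eq:iso}).
\end{proof}

For standard $m$, the next lemma follows from the classical description of the subgroups of index less than $m$ in the symmetric group of degree $m$ (cf.\ \cite[\S5.2]{DM96}). We give a direct proof, since a nonstandard model need not be able to count its permutations.

\begin{lem}\label{lem:finite}
Either all even permutations act trivially, or else $m=4$, $D=V$, and every transposition induces a transposition of $D$.
\end{lem}
\begin{proof}
Suppose that some even permutation moves $a\in D$, and let $H$ be the stabilizer of $a$. The orbit of $a$ omits $\partial\emptyset$, so it has fewer than $m$ elements.

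Call transpositions and $3$-cycles \emph{short cycles}. Write $x\sim y$ if $x=y$ or some short cycle in $H$ moves both $x$ and $y$. Two short cycles with overlapping supports generate a group containing all $3$-cycles on the union of their supports, as one checks on at most five points. So if $x,y,z$ are distinct and $x\sim y\sim z$, then $(x\,y\,z)\in H$. Thus $\sim$ is an equivalence relation, and $H$ permutes its classes. There are at least two classes, since otherwise $H$ would contain all $3$-cycles and hence all even permutations.

Fix $x$, and read $(x\,x)$ as the identity. Two of the $m$ permutations $(x\,y)$ send $a$ to the same point. Their product is a short cycle in $H$ moving $x$. So every class has at least two elements.

Call $(x\,y)$ \emph{crossing} if $x\not\sim y$. A crossing transposition moves $a$. We claim:
\begin{quote}
$(*)$ If distinct crossing transpositions $(x\,y)$ and $(u\,v)$ send $a$ to the same point, then they are disjoint, and the classes of $x$ and $y$ are two pairs with union $\{x,y,u,v\}$.
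\end{quote}
Indeed, their product lies in $H$. If they overlapped, it would be a $3$-cycle witnessing $x\sim y$. So they are disjoint, and the product interchanges the classes of $x$ and $y$. It therefore moves every point of both classes. Since it moves only four points, $(*)$ follows.

If a class $C$ had at least three elements, then by $(*)$ the transpositions between $C$ and its complement would send $a$ to $|C|(m-|C|)\geq m$ distinct points. So all classes are pairs. For fixed $x$, the identity and the $m-2$ crossing transpositions $(x\,y)$ send $a$ to $m-1$ distinct points. If there were two classes besides that of $x$, then by $(*)$ a transposition between them would send $a$ to yet another point. Hence there are exactly two classes, $m=4$, the orbit has three elements, and $D=V$.

Now $H$ has index $3$ and preserves a partition of $V$ into two pairs, so it is the full stabilizer of that partition. The action on the orbit of $a$ is therefore the action on the three such partitions. A transposition fixes one of these and interchanges the other two.
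\end{proof}

The exceptional case does occur: it is realized by the Complementation Principle of \cite[\S5.5]{WED15}.

\begin{prop}\label{prop:parity}
If $V$ is finite, then $A[E]$ is relatively categorical in $\M$ if and only if condition 5 of Theorem~\ref{thm:B} holds. In that case all even permutations act trivially.
\end{prop}
\begin{proof}
Suppose that condition 5 fails. Then some transposition induces an odd permutation of $D$. By conjugacy all do, so $\sgn\rho(\pi)=\sgn\pi$ for all $\pi$. Let $\sigma$ be a transposition of $D$, and suppose that $h:\M_\partial\to\M_{\sigma\partial}$ is an isomorphism in $\M$. Extend $h$ by the identity to a permutation $\pi$ of $V$. By (\ref{eq:iso}), the permutations $h$ and $\sigma\rho(\pi)$ of $D$ agree on all pure abstracts. At most one abstract is impure, so they are equal. Then $\sgn h=-\sgn\pi=-\sgn h$, which is impossible.

Conversely, suppose that condition 5 holds. This excludes the exceptional case of Lemma~\ref{lem:finite}, where all abstracts are pure and transpositions induce odd permutations. So all even permutations act trivially. Let $j\partial$ be an operator, and extend $j$ to a permutation $\sigma$ of $V$. By (\ref{eq:iso}), to get $\M_\partial\cong\M_{j\partial}$ it suffices to find a permutation $\pi$ such that
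\[
\pi D=\sigma D\qquad\text{and}\qquad\pi(a)=\sigma(\pi\cdot a)\ \text{ for all pure }a.
\]
If $\sigma$ is even, take $\pi=\sigma$. If $\sigma$ is odd and $b,c$ are distinct impure abstracts, take the even permutation $\pi=\sigma\circ(b\,c)$. In the remaining case $\sigma$ is odd, and all odd permutations induce the same even permutation $\tau$ of $D$. Extend $\tau$ by the identity, and take $\pi=\sigma\tau$. Then $\pi$ is odd, so $\sigma(\pi\cdot a)=\sigma(\tau(a))=\pi(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Clearly $4\Rightarrow1\Rightarrow2\Rightarrow3$. If $V$ is infinite, Proposition~\ref{prop:infinite} gives $3\Rightarrow4$. If $V$ is finite, Proposition~\ref{prop:canon} gives $3\Rightarrow1$, and Proposition~\ref{prop:parity} gives $1\Leftrightarrow5$.

It remains to prove $1\Rightarrow4$ when $V$ is finite and $n=1$. By Proposition~\ref{prop:parity}, even permutations act trivially. If $m\geq3$, every concept is fixed setwise by some transposition, so its abstract is fixed by all permutations. If $m\leq2$, the action is trivial because it fixes $\partial\emptyset$. Since partial injections extend to permutations, $A[E]$ is isomorphism coarsening on abstracts.
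\end{proof}

\section{Surjective Operators}\label{sec:surj}

Proposition~\ref{prop:infinite} uses a non-surjective operator, so Theorem~\ref{thm:C} needs a different argument. Assume its hypotheses throughout this section. The following lemma is the part of the classification of Fine \cite[p.~142]{Fin02} and Ebels-Duggan \cite{ED19} that we need. We include a proof, using the terminology of \S\ref{sec:infinite}.

\begin{lem}\label{lem:fine}
Suppose that $V$ is infinite, $E(X,Y)$ holds, and $V\setminus(X\cup Y)$ is large. Suppose also that either $X$ is finite and $X\not\subseteq Y$, or $X$ is infinite and $X\setminus Y\approx X$. Then any two concepts that are equinumerous with $X$ and have large complements are equivalent.
\end{lem}
\begin{proof}
Let $\mathcal K$ be the collection of such concepts. If $X$ is finite, take $a\in X\setminus Y$ and $b\notin X\cup Y$. The transposition $(a\,b)$ fixes $Y$, so $X$ is equivalent to $(a\,b)X$. By (\ref{eq:inv}), any two members of $\mathcal K$ that differ by the exchange of one element are equivalent. The conclusion follows by induction.

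If $X$ is infinite, split $X\setminus Y$ into halves $C_0,C_1$. Some permutation fixes $Y$ pointwise and maps $C_0\cup C_1$ onto $C_1$, so $E(X,X\setminus C_0)$. By (\ref{eq:inv}), it follows that $E(U,W)$ whenever $U\subseteq W$ are in $\mathcal K$ and $W\setminus U\approx X$.

Now let $X_1,X_2\in\mathcal K$. If $X_1\cap X_2\approx X$, both are equivalent to a half of $X_1\cap X_2$. Otherwise $X_1\setminus X_2$ and $X_2\setminus X_1$ are equinumerous with $X$. Take a half $H_1$ of the first and a half $H_2$ of the second. Then consecutive terms of $X_1,\ H_1,\ H_1\cup H_2,\ H_2,\ X_2$ are equivalent.
\end{proof}

The distinguishing sentence below generalizes the non-well-foundedness sentence used for New V in \cite[\S5.2]{WED15}, following \cite{JU04}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The equivalence of 2 and 3 is immediate from (\ref{eq:nat}), and 2 implies 1. If $V$ is finite, all operators are surjective, so 1 implies 2 by Theorem~\ref{thm:B}. Suppose then that $V$ is infinite and 3 fails. We find two surjective operators that disagree on a sentence.

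\emph{Reduction to small concepts.} All moieties are equivalent, by the diagonal argument of \cite{ED15}. To spell it out, identify some moiety with $V\times V$. By Russell's paradox, the map $Z\mapsto\partial(Z\times V)$ is not injective. So $E(Z\times V,Z'\times V)$ for some $Z\not\subseteq Z'$, and Lemma~\ref{lem:fine} applies.

A counterexample to 3 is therefore small or has small complement. We may assume the former. Otherwise replace $E(X,Y)$ by $E(V\setminus X,V\setminus Y)$ and each operator $\partial'$ by $X\mapsto\partial'(V\setminus X)$. For surjective operators this change is uniformly definable in the induced structure.

By $\GC$ there is a least cardinality $\lambda$ such that two concepts of that cardinality are inequivalent. Concepts of cardinality $\lambda$ are nonempty and small, and having cardinality $\lambda$ is $L_0$-definable without parameters. By Lemma~\ref{lem:fine}, for $X,Y$ of cardinality $\lambda$,
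\begin{equation}\label{eq:sep}
E(X,Y)\quad\Longrightarrow\quad
\begin{cases}X=Y&\text{if $\lambda$ is finite},\\ |X\setminus Y|<\lambda&\text{if $\lambda$ is infinite}.\end{cases}
\end{equation}
Let $\Xi$ be the sentence:
\begin{quote}
There is a nonempty $Z$, of cardinality $\lambda$ if $\lambda$ is infinite, such that each $z\in Z$ is the abstract of some $Y\supseteq Z$ of cardinality $\lambda$.
\end{quote}
Fix pairwise disjoint concepts $X_x$ of cardinality $\lambda$, for $x\in V$, with $x\notin X_x$. To obtain them, identify $V$ with $V\times V$, take disjoint $C,C'$ of cardinality $\lambda$, and let $X_x$ be the first of $\{x\}\times C$ and $\{x\}\times C'$ that omits $x$.

\emph{An operator satisfying $\Xi$.} Fix an object $o$. If $\lambda$ is finite, take $z\in X_o$ and a permutation $j$ with $j(\partial X_o)=z$. Then $\{z\}$ witnesses $\Xi$ for $j\partial$. If $\lambda$ is infinite, let $Z=X_o$. By (\ref{eq:sep}), the abstracts $\partial(Z\cup X_z)$ for $z\in Z$ are distinct. The map $\partial(Z\cup X_z)\mapsto z$ is thus a bijection between small concepts, so it extends to a permutation $j$. Then $Z$ witnesses $\Xi$ for $j\partial$.

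\emph{An operator refuting $\Xi$.} Choose a well-ordered concept $\Lambda$ in which every subconcept of cardinality at most $\lambda$ has a strict upper bound. For finite $\lambda$, take a copy of $\omega$. For infinite $\lambda$, take the shortest initial segment of a well-order of $V$, possibly $V$ itself, of cardinality greater than $\lambda$. This works because, by $\AC$, a union of at most $\lambda$ concepts of cardinality at most $\lambda$ has cardinality at most $\lambda$. Fix a bijection $\langle\cdot,\cdot\rangle:\Lambda\times V\to V$, and call $\xi$ the \emph{rank} of $\langle\xi,v\rangle$.

By $\AC$, choose for each $a$ a concept $S_a$ of cardinality $\lambda$ with $\partial S_a=a$, putting $S_a=\emptyset$ if there is none. Let $p(a)=\langle\xi,a\rangle$, where $\xi$ is the least strict upper bound of the ranks of the members of $S_a$. Let $q(x)=\partial X_x$. Then $p$ is injective, and so is $q$ by (\ref{eq:sep}). By Schr\"oder--Bernstein there is a permutation $j$ such that each $a$ satisfies $j(a)=p(a)$ or $q(j(a))=a$.

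Suppose that $Z$ witnesses $\Xi$ for $j\partial$, with $z=j(\partial Y_z)$, $Z\subseteq Y_z$ and $|Y_z|=\lambda$ for $z\in Z$. By the choice of $j$, each $z\in Z$ satisfies at least one of the following:
\begin{enumerate}
\item[(i)] $Y_z$ is equivalent to a concept of cardinality $\lambda$ all of whose members have lower rank than $z$;
\item[(ii)] $Y_z$ is equivalent to $X_z$.
\end{enumerate}
If $\lambda$ is finite, both contradict (\ref{eq:sep}), since $z\in Y_z$. So $\lambda$ is infinite. Then (ii) implies $|Z\setminus X_z|<\lambda$. As the $X_z$ are disjoint, this holds for at most one $z$. Among the members of $Z$ satisfying (i), take $z$ of least rank. The concept given by (i) contains at most one member of $Z$. It therefore omits $\lambda$ members of $Y_z$, contrary to (\ref{eq:sep}).
\end{proof}

\section{Three Counterexamples}\label{sec:examples}

This section proves Theorem~\ref{thm:D}. In each example we make $E$ trivial unless a specified $L_0$-sentence holds, a device due to Heck \cite{Hec92}. Where $E$ is trivial there is only one abstract, and all induced structures are isomorphic. For parts (a) and (c) it suffices to treat $n=2$. For larger $n$, apply the binary formula to the relations $\{(x,y):R(x,y,\ldots,y)\}$.

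\subsection{Orientations}

Let $E(R,S)$ hold always if $|V|\neq5$. If $|V|=5$, let it hold just when one of the following does:
\begin{itemize}
\item $R,S$ are strict linear orders of $V$, and an even permutation maps $R$ to $S$;
\item $R,S$ are reflexive linear orders of $V$, and an even permutation maps $R$ to $S$;
\item neither $R$ nor $S$ is a linear order of $V$ of either kind.
\end{itemize}
On five objects there are five classes, so $A[E]$ has a model of that size, and $D=V$ in it. A transposition interchanges the two strict classes and also the two reflexive classes, so it induces an even permutation of $D$. By Theorem~\ref{thm:B}, the principle is relatively categorical. But it is not injection invariant on abstracts, since a transposition acts nontrivially. This proves Theorem~\ref{thm:D}(a).

\subsection{Amorphous Concepts}

A concept is \emph{amorphous} if it is infinite and each of its subconcepts is finite or cofinite in it. Let $E_0(X,Y)$ say that either $X,Y$ are both amorphous and have finite symmetric difference, or neither is amorphous. Let $\Omega$ say that there are an amorphous $K$ and a binary relation $T$ such that every concept is $E_0$-equivalent to $T[k]$ for exactly one $k\in K$. Put
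\[
E(X,Y)\equiv(\Omega\rightarrow E_0(X,Y)).
\]

In a model of $A[E]+\Omega$, the range of any operator is equinumerous with $K$ and hence amorphous. In its induced structure the operator takes just two values, one on the finite concepts and another on the cofinite concepts. Given two operators, we can adjust the natural bijection by at most two transpositions so that it matches these values. The result is an isomorphism. So $A[E]$ is relatively categorical in all its models.

To show that it is not naturally so, we use a version of the basic Fraenkel model (cf.\ \cite[Chapter 4]{Jec73}). The objects are the two-element subsets of $\mathbb N$. The relations are those with a \emph{finite support}, that is, a finite $F\subseteq\mathbb N$ such that the relation is invariant under all permutations of $\mathbb N$ fixing $F$ pointwise. Comprehension holds in any expansion by a finitely supported operator, because a definable relation is supported by the union of the supports of the operator and the parameters.

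Finiteness in this model is true finiteness. For suppose that an infinite set had a linear order supported by $F$. The set contains some $\{i,k\}$ with $k\notin F$. For $l\notin F\cup\{i,k\}$, the transposition $(k\,l)$ would preserve the order while interchanging $\{i,k\}$ and $\{i,l\}$, which is impossible.

Let $W_i=\{\{i,k\}:k\neq i\}$. A concept supported by $F$ is a union of sets of three kinds: subsets of $[F]^2$, the sets $W_i\setminus[F]^2$ for $i\in F$, and the set $[\mathbb N\setminus F]^2$. It follows that each $W_i$ is amorphous. The set $[\mathbb N\setminus F]^2$ contains all but finitely many members of each $W_k$ with $k\notin F$. So the amorphous concepts are exactly those that differ finitely from a single $W_i$.

Put $d_i=\{0,i\}$ for $i\neq0$, $d_0=\{1,2\}$ and $d_*=\{1,3\}$. Let $\partial X=d_i$ if $X$ differs finitely from $W_i$, and let $\partial X=d_*$ if $X$ is not amorphous. This operator is supported by $\{0,1,2,3\}$, and its range $D=W_0\cup\{d_0,d_*\}$ is amorphous. The sentence $\Omega$ holds, with $K=D$, $T[d_i]=W_i$ and $T[d_*]=\emptyset$. So we have a model of $A[E]$.

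Here $W_0\subseteq D$, and the transposition $(0\,1)$ induces a finitely supported bijection from $W_0$ to $W_1$. Yet $\neg E(W_0,W_1)$. By Theorem~\ref{thm:A}, natural relative categoricity fails, and by Theorem~\ref{thm:B} so does $\CA$. This proves Theorem~\ref{thm:D}(b).

\subsection{Ultrafilters}

We carry out the construction in G\"odel's constructible universe $L$. A model that is standard in the sense of $L$ is a Henkin model of comprehension, $\GC$ and $\AC$. So Theorem~\ref{thm:D}(c) needs no extra set-theoretic hypothesis.

A \emph{P-point} is a nonprincipal ultrafilter $U$ on $\omega$ such that, for any countably many members of $U$, some member of $U$ is almost contained in them all. In $L$ the reals have a well-order of type $\omega_1$ that is definable without parameters in second-order arithmetic. Run Rudin's construction \cite{Rud56} along this order. At stage $\xi<\omega_1$, take the least infinite set that is almost contained in all those chosen earlier and is contained in or disjoint from the $\xi$th subset of $\omega$. With the cofinite sets, these generate a P-point $U$. Initial segments of the construction are coded by reals, so $U$ is also definable without parameters in second-order arithmetic.

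If $R$ is a strict well-order of type $\omega$ with increasing enumeration $e$, put
\[
U_R=e_*U=\{Y\subseteq V:e^{-1}Y\in U\}.
\]
For any other binary relation $R$, let $U_R$ be the improper filter $P(V)$. Interpreting the definition of $U$ on the field of $R$ expresses ``$Y\in U_R$'' in $L_0$. So there is an $L_0$-formula $E_1(R,S)$ expressing $U_R=U_S$, and it defines an equivalence relation in every model.

\begin{prop}\label{prop:ultra}
In $L$, the standard model with universe $V=\omega_2$ admits surjective operators for $E_1$, and any two of them induce isomorphic structures.
\end{prop}
\begin{proof}
Let $\mathcal U$ be the set of all $U_R$. Since $\aleph_2^{\aleph_0}=\aleph_2$ and orders with disjoint fields give different ultrafilters, $|\mathcal U|=\aleph_2$. Surjective operators correspond to bijections $x\mapsto u_x$ from $V$ to $\mathcal U$, by $u_{\partial R}=U_R$. Given two such bijections $u,u'$, we need a permutation $h$ with $u'_{h(x)}=h_*u_x$ for all $x$. We use two facts.

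(i) If $w\in\mathcal U$ is proper and $Y\in w$, then $w=e_*U$ for some injection $e:\omega\to Y$. Indeed, write $w=f_*U$, and split $f^{-1}Y$ into infinite sets $B_0,B_1$ with $B_0\in U$. Let $e$ agree with $f$ on $B_0$ and inject the rest of $\omega$ into $fB_1$. Consequently a bijection $h:Y\to Y'$ induces a bijection $w\mapsto h_*w$ from the members of $\mathcal U$ containing $Y$ to those containing $Y'$. If $|Y|\leq\aleph_1$, there are at most $\aleph_1$ of these.

(ii) Given countably many distinct proper $w_k\in\mathcal U$, there are pairwise disjoint sets $S_k\in w_k$. Indeed, for each $l\neq k$ pick a set in $w_k\setminus w_l$, and let $C_k\in w_k$ be almost contained in all of these. Then $C_k\notin w_l$ for $l\neq k$, and we can take $S_k=C_k\setminus\bigcup_{l<k}C_l$.

Call a bijection $h:Y\to Y'$ an \emph{approximation} if $|Y|\leq\aleph_1$ and
\[
Y\in u_y\quad\text{and}\quad u'_{h(y)}=h_*u_y\qquad\text{for all }y\in Y.
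\]
The empty map is an approximation, and so is the union of a chain of at most $\aleph_1$ approximations. The inverse of an approximation is an approximation from $u'$ to $u$.

Given an approximation $h$, put $Y^+=\{y:Y\in u_y\}$ and $Y'^+=\{y:Y'\in u'_y\}$. By (i), the equation $u'_{h^+(y)}=h_*u_y$ defines an approximation $h^+:Y^+\to Y'^+$ extending $h$. Iterate this $\omega_1$ times, taking unions at limits. Every member of $\mathcal U$ contains a countable set, so the result is \emph{closed}, meaning that $Y^+=Y$ and $Y'^+=Y'$.

Let $h:Y\to Y'$ be closed, with $x\notin Y$ and $x'\notin Y'$. We extend $h$ to an approximation sending $x$ to $x'$. For $y\notin Y$ we have $Y\notin u_y$, so $u_y$ is proper and contains a countable set disjoint from $Y$. Closing off in $\omega$ steps gives a countable $C\subseteq V\setminus Y$ with $x\in C$ and $C\in u_y$ for all $y\in C$. By (ii), choose pairwise disjoint $S_y\in u_y$ for $y\in C$, with $S_y\subseteq C\setminus\{x\}$. By (i), choose injections $e_y:\omega\to S_y$ with $u_y=(e_y)_*U$. Define $t:\omega^{<\omega}\to C$ by
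\[
t(\emptyset)=x,\qquad t(s^\frown k)=e_{t(s)}(k).
\]
Since the $S_y$ are disjoint and omit $x$, induction on length shows that $t$ is injective. Construct $e'_y$ and $t'$ from $u',Y',x'$ in the same way, and extend $h$ by $t(s)\mapsto t'(s)$. The extension satisfies $h\circ e_{t(s)}=e'_{t'(s)}$, so it is an approximation.

Alternate these two extension steps $\omega_2$ times, always taking $x$ and $x'$ to be the least points outside the domain and the range. The union is the required permutation.
\end{proof}

Call a ternary relation $T$ a \emph{listing} if each binary $R$ is $E_1$-equivalent to $T[x]$ for exactly one object $x$. Denote that object by $\partial_TR$. Let $\Sigma$ be the $L_0$-sentence saying that listings exist and that $\partial_T,\partial_{T'}$ induce isomorphic structures for all listings $T,T'$. Put
\[
E(R,S)\equiv(\Sigma\rightarrow E_1(R,S)).
\]
In a model of $A[E]+\Sigma$, every surjective operator has the form $\partial_T$, as we see by reindexing any one listing. So in every model of $A[E]$, any two surjective operators induce isomorphic structures.

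By Proposition~\ref{prop:ultra}, the model on $\omega_2$ satisfies $\Sigma$ and has a surjective operator $\partial$. Some permutation $\pi$ acts nontrivially there, since orders of type $\omega$ with disjoint fields are inequivalent. By (\ref{eq:nat}), the natural bijection from $\partial$ to $\pi\partial$ is not an isomorphism. This proves Theorem~\ref{thm:D}(c).

\section{Supervaluationism and Bivalence}\label{sec:hodes}

Following Hodes \cite{Hod90}, Walsh and Ebels-Duggan call a sentence \emph{$\kappa$-bivalent} if it has the same truth-value in all standard models of $A[E]$ of cardinality $\kappa$. Here the quantifiers range over the whole universe. They call $A[E]$ \emph{bivalence-compatible} if all sentences are $\kappa$-bivalent for some infinite $\kappa$, and they leave the characterization of this property open \cite[\S\S8--9]{WED15}. Lemma~\ref{lem:large} supplies one in every arity. Assume that $E$ is provably an equivalence relation, and let $N_E(\kappa)$ be the number of its classes in the standard model of cardinality $\kappa$.

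\begin{prop}
Let $\kappa$ be infinite. All sentences are $\kappa$-bivalent if and only if $N_E(\kappa)\neq\kappa$. In that case any two standard models of $A[E]$ of cardinality $\kappa$ are isomorphic.
\end{prop}
\begin{proof}
If $N_E(\kappa)>\kappa$, there are no such models. If $N_E(\kappa)=\kappa$, the sentence ``$\partial$ is surjective'' is not $\kappa$-bivalent. Suppose that $N_E(\kappa)<\kappa$, and let $\partial$ and $j\partial$ be operators on $\kappa$. Their ranges are small, so $j$ extends to a permutation $\pi$. By Lemma~\ref{lem:large}, $\pi$ acts trivially. Thus $\pi(\partial R)=j(\partial R)=j(\partial(\pi R))$ for all $R$, and $\pi$ is an isomorphism of the whole models.
\end{proof}

In particular, \cite[Question 8.5]{WED15} has an affirmative answer. It asks whether $A[E]$ is bivalence-compatible when $n=1$ and $E$ identifies any two equinumerous concepts whose size is at most the number of $E$-classes. If such an $E$ had $N_E(\aleph_1)=\aleph_1$, it would identify all equinumerous subsets of $\omega_1$. It would then have only countably many classes, a contradiction.

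\section{Conclusions}

Given ordinary cardinal arithmetic and infinitely many objects, asking only for determinacy of truth-value admits no more abstraction principles than asking for natural relative categoricity. In every arity, both demands select exactly the principles that do not distinguish a relation on the abstracts from its isomorphic copies. In finite universes the demands come apart only in arity at least two, and condition 5 of Theorem~\ref{thm:B} says exactly when determinacy holds.

Two questions remain open. First, we do not know whether relative elementary equivalence implies relative categoricity without $\CA$. Second, Theorem~\ref{thm:D}(c) shows that permutation invariance does not characterize determinacy for surjective operators in arity at least two, and we do not know what does.

\end{document}
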